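\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator*{\Exp}{\mathbf{E}}
\DeclareMathOperator*{\Prob}{\mathbf{Pr}}
\newcommand{\bool}{\{0,1\}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Stronger Average-Case Lower Bounds for Comparator Circuits\\ from Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cavalar and Lu (ITCS 2022) gave, for each $k\ge\log n$, an explicit function on which comparator circuits with $n^{1.5}/O(k\sqrt{\log n})$ gates have advantage at most $2^{-\Omega(k)}$ over a random guess. This size is sublinear once $k\ge\sqrt n$. We improve the dependence on $k$ quadratically. Our tool is a \emph{sparsification lemma}: for every $D\ge 2$, a comparator circuit with $\ell$ wires is a disjoint union of $2^{O(\ell\log D/D)}$ comparator circuits with $O(D\ell)$ gates each. We obtain the following results.
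\begin{itemize}
\item \textbf{Average-case Lower Bounds.} There is a single polynomial-time computable function $f$ such that, whenever $\log n\le k\le n/64$, every comparator circuit $C$ with at most $n^{1.5}/O\big(\sqrt{k\log n\log(n/k)}\big)$ gates satisfies
\[
\Prob_{x\in\bool^n}[C(x)=f(x)]\le \frac12+\frac1{2^k}.
\]
At size $n^{1.5-\varepsilon}$, the bound on the advantage improves from $2^{-n^{\varepsilon-o(1)}}$ to $2^{-n^{2\varepsilon-o(1)}}$.
\item \textbf{Nondeterministic Branching Programs.} The same function is equally hard for nondeterministic branching programs of size $n^{1.5}/O\big(\sqrt{k\log n\log(2k/\log n)}\big)$. The earlier bound was $n^{1.5}/O(k)$.
\item \textbf{\#SAT Algorithms.} For comparator circuits of the size in the first item, the satisfying assignments can be counted deterministically in time $2^{n-k}\cdot\poly(n)$.
\end{itemize}
We also show that the sparsification lemma is tight up to logarithmic factors, and that the number of gates of a comparator circuit has no positive shrinkage exponent.
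\end{abstract}

\tableofcontents

\section{Introduction}

A comparator circuit works on a set of wires, each of which initially holds an input literal. A gate takes two wires and overwrites one with their conjunction and the other with their disjunction. After the last gate, the result is read from a designated wire. The \emph{size} of the circuit is its number of gates. A literal may be placed on many wires, but a computed value cannot be copied.

The model was introduced by Mayr and Subramanian~\cite{MS92}. At polynomial size it simulates formulas and nondeterministic branching programs, and it solves problems such as stable marriage for which no efficient parallel algorithm is known~\cite{MS92,CFL14}.

Few lower bounds are known when negated literals are allowed. G\'al and Robere~\cite{GR20} proved that $\ell$ wires never need more than $\binom{\ell}{2}$ gates. Together with Ne\v{c}iporuk's method~\cite{Nec66}, this gave them a worst-case lower bound of $\Omega((n/\log n)^{1.5})$. Cavalar and Lu~\cite{CL23} extended the bound to the average case, building on work on formulas~\cite{KR13,CKKSZ15,KRT17}. For each $k\ge c\log n$, they constructed a polynomial-time computable function $f_k$ such that circuits of size
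\begin{equation}\label{eq:old}
\frac{n^{1.5}}{O\big(k\cdot\sqrt{\log n}\big)}
\end{equation}
agree with $f_k$ on at most a $1/2+2^{-\Omega(k)}$ fraction of the inputs. To our knowledge, this is the best known tradeoff between size and advantage. It does not rule out advantage $2^{-\sqrt n}$, even for circuits of linear size.

In this paper we replace the factor $k$ in~\eqref{eq:old} by $\sqrt{k\log(n/k)}$. The gain comes from showing that a small amount of case analysis on the input brings the number of gates far below $\binom{\ell}{2}$.

\subsection{Results}

\noindent\textbf{Average-case lower bounds.} Our main result is the following.

\begin{theorem}[Average-case Lower Bound]\label{thm:main}
There are a polynomial-time computable function $f$ and a constant $d$ with the following property. Let $n$ be sufficiently large, and let $k$ be an integer with $\log n\le k\le n/64$. If a comparator circuit $C$ has at most
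\begin{equation}\label{eq:new}
\frac{n^{1.5}}{d\cdot\sqrt{k\cdot\log n\cdot\log(n/k)}}
\end{equation}
gates, then
\[
\Prob_{x\in\bool^n}[C(x)=f(x)]\le\frac12+\frac1{2^k}.
\]
The same holds if $C$ has at most this many wires and any number of gates.
\end{theorem}

The size~\eqref{eq:new} exceeds~\eqref{eq:old} by a factor of $\Omega\big(\sqrt{k/\log n}\big)$. This factor is unbounded for every $k=\omega(\log n)$, and polynomial for $k=n^{\Omega(1)}$. Moreover, one function now serves for all $k$. In terms of the size $s$, for $n\le s\le (n/\log n)^{1.5}/(2d)$, the bound on the advantage improves from
\[
\exp\left(-\Omega\left(\frac{n^{1.5}}{s\sqrt{\log n}}\right)\right)
\qquad\text{to}\qquad
\exp\left(-\Omega\left(\frac{n^{3}}{s^2\log^2 n}\right)\right).
\]
For $s=n\cdot\polylog(n)$ we get $2^{-n/\polylog(n)}$ in place of $2^{-\sqrt n/\polylog(n)}$. Here the new exponent is optimal up to a polylogarithmic factor. Indeed, by Parseval's identity, some parity or its negation has advantage at least $2^{-n/2-1}$ on any given function, and parities have comparator circuits of linear size.

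For $k=\Theta(\log n)$, Theorem~\ref{thm:main} gives the same size as~\cite{GR20,CL23}. We do not improve the worst-case lower bound.

\head{Nondeterministic branching programs.} For this model, Pudl\'ak derived a worst-case bound of $\Omega(n^{1.5}/\log n)$ from Ne\v{c}iporuk's method (see~\cite{Raz91}), and that method can give no more~\cite{BGMS16}. Cavalar and Lu~\cite{CL23} bounded the advantage by $2^{-\Omega(k)}$ at size $n^{1.5}/O(k)$. We improve this for every $k=\omega(\log n)$.

\begin{theorem}[Nondeterministic Branching Programs]\label{thm:nbp}
There is a constant $d$ such that, for $f$, $n$ and $k$ as in Theorem~\ref{thm:main}, every nondeterministic branching program with at most
\[
\frac{n^{1.5}}{d\cdot\sqrt{k\cdot\log n\cdot\log(2k/\log n)}}
\]
labelled edges agrees with $f$ on at most a $1/2+2^{-k}$ fraction of the inputs.
\end{theorem}

\head{\#SAT algorithms.} The counting algorithm of~\cite{CL23} runs in time $2^{n-k}\cdot\poly(n)$ on circuits of size~\eqref{eq:old}. Our proof is constructive and gives the same running time at size~\eqref{eq:new}.

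\begin{theorem}[\#SAT Algorithm]\label{thm:sat}
There are a constant $d$ and a deterministic algorithm that, given an integer $1\le k\le n/64$ and a comparator circuit on $n$ variables of size at most~\eqref{eq:new}, counts its satisfying assignments in time $2^{n-k}\cdot\poly(n)$.
\end{theorem}

\head{Limits of the approach.} In Section~\ref{sec:limits} we show that our sparsification lemma is tight up to a factor of $O(\log^2\ell)$ in the number of gates. The same construction settles a question of~\cite{CL23}, which asks whether the number of gates shrinks under random restrictions with an exponent $\Gamma>1/2$. No exponent $\Gamma>0$ is possible.

\subsection{Techniques}

\noindent\textbf{Average-case lower bounds.} We first recall where~\eqref{eq:old} comes from. To reach advantage $2^{-k}$, one leaves $\Theta(k)$ variables free. In a circuit of size $s$, these can be chosen so that only $\ell=O(ks/n)$ wires depend on them. By~\cite{GR20}, the restricted circuit has a description of $O(\ell^2\log n)$ bits. The argument succeeds when this is a small fraction of $n$.

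Our starting point is that the hard function can tolerate more than one short description. It is enough to split the restricted circuit into $2^k$ disjoint pieces and to describe each piece separately. We show that the pieces need only about $\ell^2/k$ gates each, up to a logarithmic factor. The condition becomes $k(s/n)^2\lesssim n$ instead of $k^2(s/n)^2\lesssim n$.

Ne\v{c}iporuk's method can be viewed as a one-way communication argument~\cite{Kla07}. In that language, we let the player who holds the free variables send $k$ bits as well.

\head{Sparsification.} We scan the circuit while keeping a directed graph of known inequalities between wires. A gate between two adjacent wires can be removed. Any other gate adds exactly one arc to the graph. Without further steps, this is essentially the quadratic bound of~\cite{GR20}.

To do better, we keep the graph sparse. When a wire is known to be below $D$ other wires, we branch on its value. If the value is $1$, then $D+1$ wires become constant, which can happen only $\ell/(D+1)$ times. If it is $0$, one wire becomes constant. Hence there are few branches. Each wire takes only $O(D)$ arcs with it when it leaves the graph, so only $O(D\ell)$ gates are ever kept.

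Branching on a vertex of high degree is an old idea. It underlies the graph container algorithm of Kleitman and Winston~\cite{KW82} and the sparsification lemma for CNFs of Impagliazzo, Paturi and Zane~\cite{IPZ01}; see also~\cite{Zam23}. What is new here is its use on a graph that the circuit rewrites at every gate.

\head{The hard function.} In place of the generalized Andreev function of~\cite{CL23}, we use Raz's two-source extractor~\cite{Raz05}, whose analysis combines a small-bias generator with a moment bound. The generator belongs to the line of~\cite{NN93,AGHP92}, and we use the form due to Meka, Reingold, Rothblum and Rothblum~\cite{MRRR14}. Neither the function nor this analysis is new, but we include the short proofs.

\subsection{Directions and open problems}

\noindent\textbf{Larger circuits.} A worst-case lower bound of $n^{1.51}$ remains open. By Proposition~\ref{prop:noshrink}, it cannot come from a general shrinkage lemma for gates.

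\head{Span programs.} The tradeoff $n^{1.5}/O(k)$ of~\cite{CL23} also holds for parity branching programs and span programs. Our arguments use the fact that one value can force many others, and we see no analogue of this over $\F_2$. Can the tradeoff be improved for these models?

\head{Generators with small error.} Is there a pseudorandom generator with error $2^{-k}$ and seed length $s^{2/3+o(1)}k^{1/3}$ for comparator circuits of size $s\ge n$? This would match Theorem~\ref{thm:main}.

\section{Preliminaries}

\subsection{Definitions and notations}

Logarithms are in base $2$, and $n$ is sufficiently large throughout. For a set $S$ of variables and an assignment $\rho$ to the variables outside $S$, we write $g|_\rho$ for the restriction of $g$ to $\bool^S$. A Boolean function $g$ is the \emph{sum} of Boolean functions $g_1,\dots,g_M$ if $g=g_1+\dots+g_M$ over the integers. In other words, the sets $g_j^{-1}(1)$ partition $g^{-1}(1)$. The empty sum is the constant $0$.

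\head{Comparator circuits.} We allow a wire to be labelled by a literal or by a constant, and call it a \emph{literal wire} in the first case. Allowing constants only strengthens our lower bounds, and it makes a restriction a mere change of labels. A gate is an ordered pair $(u,v)$ of distinct wires. It writes the conjunction of their values on $u$ and the disjunction on $v$.

A wire that meets no gate and is not the output can be deleted. So we may assume that a circuit with $s$ gates has at most $2s+1$ wires. The \emph{dual} of a circuit is obtained by negating every label and reversing every gate. By De Morgan's laws, each wire of the dual always holds the complement of the corresponding original wire.

\subsection{Counting and moments}

Listing the labels, the gates and the output wire gives the following.

\begin{fact}\label{fact:encode}
There is a constant $c_0\ge1$ such that, for all $N\ge2$ and $K,s\le N$, comparator circuits with $K$ variables and at most $s$ gates can be encoded efficiently by strings of a common length at most $c_0(s+1)\log N$.
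\end{fact}

We also use three standard estimates. First, for real $0<r\le\ell$,
\begin{equation}\label{eq:binom}
\sum_{j\le r}\binom{\ell}{j}\le(e\ell/r)^r .
\end{equation}
Next, let $t\ge2$ be even. If $z_1,\dots,z_t$ are independent and uniform in a set of size $N$, a union bound over the pairings of the indices gives
\begin{equation}\label{eq:pair}
\Prob[\text{every value occurs an even number of times}]\le(t/N)^{t/2}.
\end{equation}
Finally, for a finite family of real random variables $Z_h$, Jensen's inequality gives
\begin{equation}\label{eq:max}
\Exp\Big[\max_h|Z_h|\Big]\le\Big(\sum_h\Exp[Z_h^t]\Big)^{1/t}.
\end{equation}

\section{Sparsification of Comparator Circuits}

In this section we prove our structural result and apply it to restricted circuits.

\begin{theorem}[Sparsification Lemma]\label{thm:sparse}
Let $C$ be a comparator circuit with $\ell$ literal wires, and let $D\ge1$ be an integer. Then $C$ is the sum of at most
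\[
M:=\big(e(D+1)\big)^{\ell/(D+1)}
\]
comparator circuits with at most $6D\ell$ gates each. These circuits can be found deterministically in time $M$ times a polynomial in the length of the description of $C$.
\end{theorem}

\subsection{Implication graphs}

Let $B$ be a comparator circuit and $X$ a set of inputs. Let $G$ be a loopless directed graph whose vertices are some of the wires of $B$. We call $G$ \emph{valid for $B$ on $X$} if, for every arc $p\to q$ and every input in $X$, the final value of $p$ is at most that of $q$. We write $N^+(p)$ and $N^-(p)$ for the sets of out-neighbours and in-neighbours of $p$.

\begin{lemma}\label{lem:update}
Let $G$ be valid for $B$ on $X$, and let $p\ne q$ be vertices with no arc between them. Form $G'$ by keeping the arcs that avoid $p$ and $q$, and giving $p$ and $q$ the following neighbourhoods:
\[
\begin{array}{c|cc}
 &\text{out-neighbours}&\text{in-neighbours}\\ \hline
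p& N^+(p)\cup N^+(q)\cup\{q\}& N^-(p)\cap N^-(q)\\
q& N^+(p)\cap N^+(q)& N^-(p)\cup N^-(q)\cup\{p\}
\end{array}
\]
Then the following hold.
\begin{enumerate}
\item $G'$ is valid on $X$ for the circuit $B$ followed by the gate $(p,q)$.
\item $G'$ has exactly one more arc than $G$.
\item If all in-degrees and out-degrees of $G$ are less than $D$, then every vertex of $G'$ meets at most $3D-2$ arcs.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify each wire with its value before the new gate. If $p\le r$ or $q\le r$, then $p\wedge q\le r$. If both hold, then $p\vee q\le r$. The statements with $r$ on the left are symmetric, and $p\wedge q\le p\vee q$. This proves the first item.

A vertex $r\notin\{p,q\}$ lies in as many of the sets $A\cup A'$ and $A\cap A'$ as of the sets $A$ and $A'$. So $r$ has as many arcs to $\{p,q\}$, and as many arcs from $\{p,q\}$, as it had before. The only other change is the new arc $p\to q$. This proves the second item, and shows that $r$ keeps both of its degrees. Finally, each of $p$ and $q$ now has one degree at most $2(D-1)+1$ and the other at most $D-1$.
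\end{proof}

\subsection{Proof of the sparsification lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
If $\ell=0$, then $C$ is constant and the claim is immediate. Otherwise we process the gates of $C$ in order, using a branching procedure with a fixed rule for breaking ties.

\head{The state.} Along each branch we maintain the following objects.
\begin{itemize}
\item A comparator circuit $B$ with $\ell$ wires, labelled like the literal wires of $C$. We call these wires \emph{registers}. Each register is \emph{live} or \emph{retired}, and no gate is ever added on a retired register.
\item A list of \emph{tests} ``$r=\beta$'', on distinct retired registers $r$, with $\beta\in\bool$. The \emph{cell} $X$ is the set of inputs on which $B$ passes all the tests. Adding gates to $B$ does not change $X$.
\item A map $\pi$ that sends each wire of $C$ to a live register or to a constant. Every live register has exactly one preimage.
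\item A loopless directed graph $G$ on the live registers.
\end{itemize}
We preserve three invariants.
\begin{enumerate}
\item[(I1)] On every input in $X$, each wire $u$ of $C$ has, after the gates processed so far, the same value as $\pi(u)$ has in $B$.
\item[(I2)] $G$ is valid for $B$ on $X$.
\item[(I3)] Just before a gate is processed, all in-degrees and out-degrees of $G$ are less than $D$.
\end{enumerate}
Initially there are no gates in $B$, no tests and no arcs, and all registers are live. The map $\pi$ sends each literal wire to its register and each other wire to its constant label.

\head{Processing a gate $(u,v)$.} We apply the first case that fits.
\begin{enumerate}
\item Suppose that $\pi(u)=0$, or $\pi(v)=1$, or $\pi(u)\to\pi(v)$ is an arc. Then the gate has no effect on inputs in $X$, and we do nothing.
\item Suppose that $\pi(u)=1$, or $\pi(v)=0$, or $\pi(v)\to\pi(u)$ is an arc. Then the gate swaps its two values on inputs in $X$, and we exchange $\pi(u)$ with $\pi(v)$.
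\item Otherwise $p=\pi(u)$ and $q=\pi(v)$ are distinct, non-adjacent live registers. We append the gate $(p,q)$ to $B$ and update $G$ as in Lemma~\ref{lem:update}.
\end{enumerate}
Each case preserves (I1) and (I2).

\head{Branching.} To \emph{retire $r$ with value $\beta$} means to delete $r$ from $G$, mark it as retired, and reset $\pi$ to $\beta$ at the preimage of $r$. After each gate, as long as some vertex $r$ has out-degree or in-degree at least $D$, we split the current branch in two. If $r$ has out-degree at least $D$, the two children are as follows.
\begin{itemize}
\item The \emph{light} child adds the test $r=0$ and retires $r$ with value $0$.
\item The \emph{heavy} child adds the test $r=1$ and retires $r$ and all its out-neighbours with value $1$.
\end{itemize}
Otherwise $r$ has in-degree at least $D$, and we do the same with in-neighbours, exchanging the roles of $0$ and $1$.

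The cells of the two children partition $X$. By (I2), each newly retired register has its assigned value on the whole cell of the child. So (I1) and (I2) are preserved, and (I3) holds once the splitting stops. A branch ends in a \emph{leaf} when all gates have been processed. The cells of the leaves partition the set of all inputs; some of them may be empty.

\head{The number of leaves.} A light step retires one register, and a heavy step retires at least $D+1$. So a branch has at most $\ell$ steps, of which at most $\ell/(D+1)$ are heavy. Two different branches separate at a step that is heavy in one and light in the other. Hence a leaf is determined by the set of positions of its heavy steps. By~\eqref{eq:binom}, there are at most $M$ leaves.

\head{The number of gates at a leaf.} Fix a branch. Deleting vertices never increases a degree. Thus, by (I3) and Lemma~\ref{lem:update}, every vertex of $G$ meets at most $3D-2$ arcs at all times. At the leaf, imagine deleting the remaining vertices as well.

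The number of arcs starts and ends at zero. It rises by exactly one for each gate added to $B$. It falls only when one of the $\ell$ registers is deleted, and then by at most $3D-2$. Therefore $B$ has at most $(3D-2)\ell$ gates.

\head{The summands.} Consider a leaf with cell $X$, and let $o$ be the output wire of $C$. If $\pi(o)=0$, then $C$ vanishes on $X$, and we discard the leaf. If $\pi(o)$ is a register, we add the test $\pi(o)=1$. If $\pi(o)=1$, we add nothing. By (I1), the inputs that pass all the tests are now exactly those in $X\cap C^{-1}(1)$.

There are at most $\ell$ tests, and they concern distinct registers. To compute their conjunction, place $B$ next to its dual and add one wire labelled $1$. For each test $r=\beta$, use one gate to conjoin this wire with register $r$, taken from $B$ if $\beta=1$ and from the dual if $\beta=0$. The resulting circuit has at most $2(3D-2)\ell+\ell\le6D\ell$ gates, and $C$ is the sum of these circuits.

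Each branch is processed in polynomial time, which gives the stated running time.
\end{proof}

\subsection{Sparsifying restricted circuits}

\begin{lemma}\label{lem:restrict}
For every $\delta>0$ there is a constant $d$ such that the following holds. Let $1\le k\le n/64$ be an integer, and let $C$ be a comparator circuit on $n$ variables whose number of literal wires is at most~\eqref{eq:new}. Let $Y$ be a set of at least $n/4$ variables, and let $S$ consist of the $8k$ variables of $Y$ that label the fewest wires.

Then, for every assignment $\rho$ to the variables outside $S$, the function $C|_\rho$ is the sum of at most $2^k$ comparator circuits with at most $\delta n/\log n$ gates each. If $C$ has $\poly(n)$ wires and gates, these circuits can be found in time $2^k\cdot\poly(n)$.
\end{lemma}

\begin{proof}
Assume $d\ge4$, and put
\[
\lambda:=\log(n/k)\ge6,\qquad w:=\frac4d\sqrt{\frac{n}{k\lambda\log n}}\le2^{\lambda/2}.
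\]
The circuit has at most $wn/4\le w|Y|$ literal wires. So $C|_\rho$ has $\ell\le8kw$ literal wires.

If $w\le1/2$, then at least $|Y|/2\ge8k$ variables of $Y$ label no wire. In this case $C|_\rho$ is constant and we are done.

Otherwise, we apply Theorem~\ref{thm:sparse} with $D:=\lceil32w\lambda\rceil$. Since $w\lambda>3$, we have $D+1\le33w\lambda$. Hence $e(D+1)\le90\lambda2^{\lambda/2}\le2^{4\lambda}$, and
\[
\log M\le\frac{8kw}{32w\lambda}\cdot4\lambda=k.
\]
The number of gates in each summand is at most
\[
6D\ell\le6\cdot33w\lambda\cdot8kw=\frac{25344}{d^2}\cdot\frac n{\log n}.
\]
This is at most $\delta n/\log n$ when $d$ is large enough.
\end{proof}

\section{Average-case Lower Bounds}

\subsection{The hard function}

Let $m:=\lfloor n/3\rfloor$, so that $m\ge n/4$. We identify the field $\F:=\F_{2^m}$ with $\bool^m$ through a polynomial basis. An irreducible polynomial of degree $m$ over $\F_2$ can be found deterministically in time $\poly(m)$~\cite{Sho90}. Let $\varphi\colon\F\to\F_2$ be the first coordinate, which is a nonzero linear map.

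\begin{definition}\label{def:f}
Read the first $3m$ input bits as $a,b,y\in\F$, and ignore the remaining ones. With the convention $0^0=1$, let
\[
f(a,b,y):=\varphi\Big(a\cdot\sum_{i=0}^{m-1}(by)^i\Big).
\]
\end{definition}

This function is computable in polynomial time. From now on $x$ denotes all the input bits outside $y$, and we write $f(x,y)$.

\begin{lemma}\label{lem:bias}
For every $U\subseteq\F$ with $1\le|U|\le m$, we have
\[
0\le\Exp_x\Big[\prod_{y\in U}(-1)^{f(x,y)}\Big]\le m2^{-m}.
\]
\end{lemma}

\begin{proof}
The product equals $(-1)^{\varphi(aP(b))}$, where $P(b)=\sum_{i<m}\big(\sum_{y\in U}y^i\big)b^i$. The Vandermonde matrix $(y^i)_{0\le i<|U|,\,y\in U}$ is nonsingular, so the sum of its columns is nonzero. Thus $P$ is a nonzero polynomial of degree less than $m$. The expectation over $a$ is $1$ if $P(b)=0$, and $0$ otherwise.
\end{proof}

\subsection{A Ne\v{c}iporuk-type property for sums}

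The next theorem is the only place where we use $f$. It extends the criterion of~\cite[Section~4]{CL23}, which requires every restriction to belong to a small fixed family. Here a restriction may be a sum of $2^k$ members of the family.

\begin{theorem}\label{thm:criterion}
Let $\log n\le k\le n/64$ be an integer, and let $S$ be a set of $8k$ of the variables of $y$. Let $\cH$ be a family of at most $2^{n/40}$ Boolean functions on $\bool^S$. Suppose that $g\colon\bool^n\to\bool$ is such that, for every assignment $\rho$ to the variables outside $S$, the function $g|_\rho$ is the sum of at most $2^k$ members of $\cH$. Then
\[
\Prob_{x,y}[g(x,y)=f(x,y)]\le\frac12+\frac1{2^k}.
\]
\end{theorem}

\begin{proof}
Add the constant $1$ to $\cH$. We still have $|\cH|\le2^{n/32}\le2^{m/8}$. Let $K:=8k\le m/2$ and $t:=2\lceil m/(2K)\rceil$. Then $t$ is even and
\[
m/K\le t\le2m/K\le m.
\]
Fix an assignment $\sigma$ to the variables of $y$ outside $S$. For $h\in\cH$, define
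\[
Z_h(x):=\Exp_{z\in\bool^S}\big[h(z)(-1)^{f(x,\sigma,z)}\big].
\]
Expanding the $t$-th power, we get
\[
\Exp_x[Z_h^t]=\Exp_{z_1,\dots,z_t}\Big[\prod_{i=1}^th(z_i)\cdot\Exp_x\Big[\prod_{i=1}^t(-1)^{f(x,\sigma,z_i)}\Big]\Big]\le(t2^{-K})^{t/2}+m2^{-m}.
\]
The first term comes from~\eqref{eq:pair}, and covers the tuples in which every value occurs an even number of times. For any other tuple we apply Lemma~\ref{lem:bias} to the set of points $(\sigma,z)$ for which $z$ occurs an odd number of times.

Now we use~\eqref{eq:max}, together with $|\cH|^{1/t}\le2^{K/8}$ and $m/t\ge K/2$:
\begin{equation}\label{eq:sup}
\Exp_x\Big[\max_{h\in\cH}|Z_h(x)|\Big]\le2^{K/8}\Big(\sqrt t\,2^{-K/2}+m^{1/t}2^{-m/t}\Big)\le2\sqrt m\,2^{-3k}.
\end{equation}
For each $x$, the restriction of $g$ by $(x,\sigma)$ is a sum $\sum_jh_j$ of at most $2^k$ members of $\cH$. So $(-1)^{g(x,\sigma,z)}=1-2\sum_jh_j(z)$, and
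\[
\Exp_z\big[(-1)^{g(x,\sigma,z)+f(x,\sigma,z)}\big]\le(1+2^{k+1})\max_{h\in\cH}|Z_h(x)|.
\]
We average over $x$ using~\eqref{eq:sup}, and then over $\sigma$. This gives $\Exp[(-1)^{g+f}]\le6\sqrt m\,2^{-2k}$. Since $2^k\ge n\ge3\sqrt m$, we conclude that
\[
\Prob[g=f]\le\frac12+3\sqrt m\,2^{-2k}\le\frac12+2^{-k}.\qedhere
\]
\end{proof}

\subsection{Proof of the average-case lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first prove the statement for wires. Let $\delta:=1/(80c_0)$, and let $d$ be given by Lemma~\ref{lem:restrict}. Apply that lemma to $C$, with $Y$ the set of variables of $y$, to obtain a set $S$.

Let $\cH$ be the family of functions on $\bool^S$ that have comparator circuits with at most $\delta n/\log n$ gates. By Fact~\ref{fact:encode},
\[
\log|\cH|\le c_0(\delta n+\log n)\le n/40.
\]
Every restriction $C|_\rho$ is the sum of at most $2^k$ members of $\cH$. Theorem~\ref{thm:criterion} now gives the claim.

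A circuit with at most $s$ gates, where $s\ge1$, has at most $3s$ wires. So the statement for gates follows on replacing $d$ by $3d$.
\end{proof}

\section{Average-case Lower Bounds for Nondeterministic Branching Programs}

A nondeterministic branching program is a directed graph with a source and a sink, in which some edges are labelled by literals. A labelled edge is \emph{open} on an input if its literal is true. The program accepts if some path from the source to the sink uses only open and unlabelled edges. We count only the labelled edges. Fixing a variable deletes each of its edges or removes that edge's label.

Theorem~\ref{thm:criterion} does not refer to a model of computation, so all we need is a substitute for the sparsification lemma.

\begin{lemma}\label{lem:nbp}
Let $1\le D\le W<n$ and $1\le K\le n$ be integers. There is a family $\cH$ of Boolean functions on $K$ variables, with
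\[
\log|\cH|=O\big(W\log n+WD\log(eW/D)\big),
\]
such that every nondeterministic branching program on these variables with at most $W$ labelled edges is the sum of at most $n^{W/D}$ members of $\cH$.
\end{lemma}

\begin{proof}
We put the constant $1$ in $\cH$. So we may assume that no unlabelled path leads from the source to the sink. After adding isolated edges, we may also identify the set of labelled edges with $\{1,\dots,W\}$.

In the following definitions, all paths are unlabelled and may be empty. Let $I$ be the set of labelled edges whose tail is reachable from the source. Let $F$ be the set of those from whose head the sink is reachable. For a labelled edge $u$, let $N(u)$ be the set of labelled edges whose tail is reachable from the head of $u$.

Given an input $z$, let $R$ be the least set that contains the open elements of $I$ and, for each $u\in R$, the open elements of $N(u)$. The program accepts $z$ if and only if $R\cap F\neq\emptyset$.

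\head{Computing $R$ in rounds.} Start with $A_0:=I$. In round $i\ge0$, call $u$ \emph{light} if $|N(u)\setminus A_i|<D$, and \emph{heavy} otherwise. Let $R_i$ be the least set that contains the open elements of $A_i$ and, for each light $u\in R_i$, the open elements of $N(u)\setminus A_i$. If $R_i$ has no heavy element, we stop. Otherwise, let $u_i$ be its smallest heavy element, and set $A_{i+1}:=A_i\cup N(u_i)$.

By induction, the open elements of $A_i$ lie in $R$, and so $R_i\subseteq R$. Suppose that we stop in round $r$. Then $R_r$ contains the open elements of $I$. For every $u\in R_r$ it also contains the open elements of $N(u)$, whether or not they lie in $A_r$. Hence $R_r=R$.

We call $(u_0,\dots,u_{r-1})$ the \emph{trace} of $z$. Each step adds at least $D$ elements to $A_i$, so $r\le W/D$. Hence there are at most $(W+1)^{W/D}\le n^{W/D}$ traces. For each trace that occurs, take the indicator function of the accepted inputs with that trace. The program is the sum of these functions.

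\head{Describing a summand.} The program and the trace determine $A_0\subseteq\dots\subseteq A_r$. An edge that is light in one round stays light afterwards. We record the labels, the set $F$ and the trace. For each labelled edge $u$, we also record
\begin{itemize}
\item the first $i\le r$ with $u\in A_i$, if there is one;
\item the first round $i\le r$ in which $u$ is light, if there is one, together with the set $N(u)\setminus A_i$.
\end{itemize}
Each recorded set $N(u)\setminus A_i$ has fewer than $D$ elements. By~\eqref{eq:binom}, the record takes $O(W\log n+WD\log(eW/D))$ bits.

The record determines every $A_i$, the edges that are light in round $i$, and the set $N(u)\setminus A_i$ for each such edge. So, for any input $z$, it lets us compute $R_0,\dots,R_r$. The summand equals $1$ on $z$ exactly when $u_i$ is the smallest heavy element of $R_i$ for each $i<r$, the set $R_r$ has no heavy element, and $R_r$ meets $F$. Thus the record determines the summand. We put all summands of all programs in $\cH$.
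\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nbp}]
Put
\[
\mu:=\log(2k/\log n)\ge1,\qquad w:=\frac4d\sqrt{\frac n{k\mu\log n}}.
\]
The program has at most $wn/4\le wm$ labelled edges. Let $S$ consist of the $8k$ variables of $y$ that label the fewest edges. Every restriction to $S$ has at most $8kw$ labelled edges. If $w\le1/2$, then no edge is labelled by a variable of $S$, and Theorem~\ref{thm:criterion} applies with $\cH=\{1\}$.

Otherwise, let $W:=\lceil8kw\rceil\le9kw$ and $D:=\lceil(W\log n)/k\rceil$. Since $w>1/2$,
\[
W\log n\le18kw^2\log n=O(n/d^2).
\]
In particular, $W<n$ for large $d$. As $k\ge\log n$, we have $D\le W$. As $(W\log n)/k\ge1$, we have $D\le(2W\log n)/k$. Also, $\log(eW/D)\le\log(ek/\log n)\le2\mu$. Therefore
\[
WD\log(eW/D)\le\frac{4\mu W^2\log n}{k}\le324\,k\mu w^2\log n=O(n/d^2).
\]
For large $d$, the family in Lemma~\ref{lem:nbp} has at most $2^{n/40}$ members. Each restriction is the sum of at most $n^{W/D}\le2^k$ of them, and Theorem~\ref{thm:criterion} completes the proof.
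\end{proof}

\section{\texorpdfstring{\#SAT}{\#SAT} Algorithms}

As in~\cite{CKKSZ15,CL23}, we precompute the answers for all small circuits and then enumerate restrictions. We work on a random-access machine.

\begin{proof}[Proof of Theorem~\ref{thm:sat}]
Take $\delta$ and $d$ as in the proof of Theorem~\ref{thm:main}. Let $S$ be the set of $8k$ variables given by Lemma~\ref{lem:restrict} when $Y$ contains all the variables.

\head{Building the table.} A circuit on $S$ with at most $\delta n/\log n$ gates has an encoding of at most $n/40$ bits. For every such circuit, we count the satisfying assignments by exhaustive search and store the result. This takes time $2^{n/40+8k}\cdot\poly(n)\le2^{n/4}\cdot\poly(n)$.

\head{Enumeration.} For each of the $2^{n-8k}$ assignments $\rho$ to the variables outside $S$, we use Lemma~\ref{lem:restrict} to write $C|_\rho$ as the sum of at most $2^k$ small circuits. We look up the count for each of them. The total of all these counts is the number of satisfying assignments of $C$, because the summands accept disjoint sets.

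The overall running time is $(2^{n/4}+2^{n-7k})\cdot\poly(n)\le2^{n-k}\cdot\poly(n)$.
\end{proof}

\section{Limits of Sparsification and Shrinkage}\label{sec:limits}

Both results of this section rest on a circuit that stores a large table on few wires. Its middle stage is the usual simulation of greedy bipartite matching by comparators~\cite{MS92,CFL14}.

\begin{lemma}\label{lem:lookup}
Let $R=2^r$. Every function $T\colon\bool^r\times\bool^r\to\bool$ has a comparator circuit with $O(R)$ wires and $O(R^2)$ gates.
\end{lemma}

\begin{proof}
Given a wire with value $g$ and a variable $z$, one gate with a new wire labelled $z$ produces $g\wedge z$ and $g\vee z$. A second gate, between $g\vee z$ and a new wire labelled $\neg z$, produces $g\wedge\neg z$. Denote the input by $(a,b)$. Starting from the constant $1$ and splitting repeatedly, we obtain wires $u_\alpha$ holding $[a=\alpha]$ for all $\alpha\in\bool^r$. This costs $O(R)$ wires and gates. The dual construction gives wires $v_\beta$ holding $[b\ne\beta]$.

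Now apply the gate $(u_\alpha,v_\beta)$ for every pair with $T(\alpha,\beta)=1$. Such a gate changes the values only if $u_\alpha=1$ and $v_\beta=0$. This happens only for $(\alpha,\beta)=(a,b)$, and it sets $v_b$ to $1$. So the conjunction of all the wires $v_\beta$ equals $T(a,b)$.
\end{proof}

We also need parities. From wires holding $g,\neg g,h,\neg h$, four gates compute both
\[
g\oplus h=(g\vee h)\wedge(\neg g\vee\neg h)
\qquad\text{and}\qquad
\neg(g\oplus h)=(g\wedge h)\vee(\neg g\wedge\neg h).
\]
Thus the parity of $q$ functions can be computed from their circuits and the duals, with $O(q)$ further gates.

For $q\le\ell$ and a suitable $D=O((\ell/q)\log\ell)$, Theorem~\ref{thm:sparse} gives at most $2^q$ summands with $O(\ell^2\log\ell/q)$ gates each. This is nearly optimal.

\begin{proposition}\label{prop:tight}
Let $q\ge1$ be an integer, and let $R=2^r$ be larger than some absolute constant. There is a function $g$, computed by a comparator circuit with $\ell=\Theta(qR)$ wires, such that every representation of $g$ as a sum of at most $2^q$ comparator circuits contains one with $\Omega(\ell^2/(q\log\ell))$ gates.
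\end{proposition}

\begin{proof}
Let $g(z_1,\dots,z_q):=T_1(z_1)\oplus\dots\oplus T_q(z_q)$, where the $T_j$ are independent random functions on $2r$ bits. By Lemma~\ref{lem:lookup}, $O(qR)$ wires suffice to compute $g$.

Let $t:=R^2/256$, which is even. By Fact~\ref{fact:encode}, there is $s=\Omega(qR^2/\log(qR))$ such that the family $\cH$ of functions computed with at most $s$ gates has at most $2^{tq}$ members. For $h\in\cH$, put $Z_h:=\Exp_z[h(z)(-1)^{g(z)}]$.

Expand $Z_h^t$ and take the expectation over the $T_j$. A tuple of $t$ inputs contributes only if, in each of the $q$ blocks, every value occurs an even number of times. So~\eqref{eq:pair} gives $\Exp[Z_h^t]\le(t/R^2)^{tq/2}=16^{-tq}$. By~\eqref{eq:max}, some choice of the $T_j$ satisfies $\max_h|Z_h|\le8^{-q}$. Fix this choice.

If $g$ is the sum of $h_1,\dots,h_M\in\cH$, then
\[
1=\Exp_z\Big[(-1)^{g(z)}\Big(1-2\sum_jh_j(z)\Big)\Big]\le(1+2M)8^{-q}.
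\]
This forces $M>2^q$.
\end{proof}

A \emph{$p$-random restriction} leaves each variable free independently with probability $p$, and fixes the others uniformly at random. A shrinkage exponent $\Gamma$ for gates would mean that size $s$ drops to $p^\Gamma s^{1+o(1)}$ in expectation. The next proposition rules this out for every $\Gamma>0$.

\begin{proposition}\label{prop:noshrink}
For infinitely many $s$, there are a comparator circuit with at most $s$ gates and a value $p=s^{-1/2+o(1)}$ such that, with probability at least $1/2$, a $p$-random restriction of the circuit computes a function that requires $\Omega(s/\log s)$ gates.
\end{proposition}

\begin{proof}
Let $R=2^r$. By Fact~\ref{fact:encode}, some function $T$ on $2r$ variables requires $\Omega(R^2/r)$ gates. Replace each variable of $T$ by the parity of its own block of $R$ new variables. To compute the new function, take the circuit of Lemma~\ref{lem:lookup} and feed each of its $O(R)$ literal wires from a separate parity circuit with $O(R)$ gates. The total size is at most some $s=\Theta(R^2)$.

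Let $p:=\ln(4r)/R$. The probability that some block has no free variable is at most $2re^{-pR}=1/2$. If every block has a free variable, we recover $T$ by fixing further variables and negating some of the rest. These operations only change labels. So the restricted function requires $\Omega(R^2/r)=\Omega(s/\log s)$ gates.
\end{proof}

\begin{thebibliography}{CKKSZ15}

\bibitem[AGHP92]{AGHP92}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta.
Simple constructions of almost $k$-wise independent random variables.
\emph{Random Structures \& Algorithms}, 3(3), 1992.

\bibitem[BGMS16]{BGMS16}
P.~Beame, N.~Grosshans, P.~McKenzie, and L.~Segoufin.
Nondeterminism and an abstract formulation of Ne\v{c}iporuk's lower bound method.
\emph{ACM Transactions on Computation Theory}, 9(1), 2016. arXiv:1608.01932.

\bibitem[CFL14]{CFL14}
S.~A. Cook, Y.~Filmus, and D.~T.~M. L\^e.
The complexity of the comparator circuit value problem.
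\emph{ACM Transactions on Computation Theory}, 6(4), 2014.

\bibitem[CKKSZ15]{CKKSZ15}
R.~Chen, V.~Kabanets, A.~Kolokolova, R.~Shaltiel, and D.~Zuckerman.
Mining circuit lower bound proofs for meta-algorithms.
\emph{Computational Complexity}, 24(2), 2015.

\bibitem[CL23]{CL23}
B.~P. Cavalar and Z.~Lu.
Algorithms and lower bounds for comparator circuits from shrinkage.
\emph{Algorithmica}, 2023. Preliminary version in ITCS 2022. Section numbers refer to arXiv:2111.14974.

\bibitem[GR20]{GR20}
A.~G\'al and R.~Robere.
Lower bounds for (non-monotone) comparator circuits.
In \emph{ITCS}, LIPIcs 151, 58:1--58:13, 2020.

\bibitem[IPZ01]{IPZ01}
R.~Impagliazzo, R.~Paturi, and F.~Zane.
Which problems have strongly exponential complexity?
\emph{Journal of Computer and System Sciences}, 63(4), 2001.

\bibitem[Kla07]{Kla07}
H.~Klauck.
One-way communication complexity and the Ne\v{c}iporuk lower bound on formula size.
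\emph{SIAM Journal on Computing}, 37(2), 2007.

\bibitem[KR13]{KR13}
I.~Komargodski and R.~Raz.
Average-case lower bounds for formula size.
In \emph{STOC}, 2013.

\bibitem[KRT17]{KRT17}
I.~Komargodski, R.~Raz, and A.~Tal.
Improved average-case lower bounds for De Morgan formula size: matching worst-case lower bound.
\emph{SIAM Journal on Computing}, 46(1), 2017.

\bibitem[KW82]{KW82}
D.~J. Kleitman and K.~J. Winston.
On the number of graphs without 4-cycles.
\emph{Discrete Mathematics}, 41(2), 1982.

\bibitem[MRRR14]{MRRR14}
R.~Meka, O.~Reingold, G.~N. Rothblum, and R.~D. Rothblum.
Fast pseudorandomness for independence and load balancing.
In \emph{ICALP}, 2014.

\bibitem[MS92]{MS92}
E.~W. Mayr and A.~Subramanian.
The complexity of circuit value and network stability.
\emph{Journal of Computer and System Sciences}, 44(2), 1992.

\bibitem[Ne\v{c}66]{Nec66}
E.~I. Ne\v{c}iporuk.
On a Boolean function.
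\emph{Doklady Akademii Nauk SSSR}, 169(4), 1966.

\bibitem[NN93]{NN93}
J.~Naor and M.~Naor.
Small-bias probability spaces: efficient constructions and applications.
\emph{SIAM Journal on Computing}, 22(4), 1993.

\bibitem[Raz91]{Raz91}
A.~A. Razborov.
Lower bounds for deterministic and nondeterministic branching programs.
In \emph{FCT}, 1991.

\bibitem[Raz05]{Raz05}
R.~Raz.
Extractors with weak random seeds.
In \emph{STOC}, 2005.

\bibitem[Sho90]{Sho90}
V.~Shoup.
New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54(189), 1990.

\bibitem[Zam23]{Zam23}
O.~Zamir.
Algorithmic applications of hypergraph and partition containers.
In \emph{STOC}, 2023. arXiv:2211.11737.

\end{thebibliography}

\end{document}
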